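\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}

\title{Generic combinatorial rigidity of zeolites\\
and periodic body-pin frameworks in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the number of degrees of freedom of a generic \emph{zeolite}, a
three-dimensional periodic framework of corner-sharing tetrahedra, whenever its
quotient graph is $4$-edge-connected. With a flexible lattice and a cell
enlarged $\ell$ times, the number is $3+\ell h$, where $h$ is an invariant of
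the colored quotient graph. Under two further conditions on the graph, there is
a similar count for every space group. For \emph{arbitrary} periodic body-pin
frameworks in space, we prove an exact combinatorial formula for the limiting
number of mechanisms per cell.

The proofs bound the transcendence degree of configurations of twists with null
differences.
\end{abstract}

\section{Introduction}
A \emph{body-pin framework} is a collection of rigid bodies in $\R^3$, joined in
pairs by ball joints called \emph{pins}. It is \emph{periodic} if it is
invariant under a lattice $\Lambda\cong\Z^3$ of translations, with finitely many
orbits of bodies and pins. Its motions have to keep it periodic, but they may
deform the lattice. When each body carries four pins, the bodies are tetrahedra
that share corners. We call such a framework a \emph{zeolite}, after the
minerals for which it is the standard model.

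The combinatorics of a periodic framework is recorded by a \emph{colored graph}
$(G,\gamma)$. This has a vertex for each orbit of bodies, an edge for each orbit
of pins, and an element of $\Lambda$ on each edge that says which translates are
joined. The infinite graph of bodies and pins is its \emph{development}. A
realization is \emph{generic} if the coordinates of one pin from each orbit are
algebraically independent over the field generated by the coordinates of the
lattice.

Malestein and Theran \cite{MT13} characterized generic rigidity of periodic
bar-joint frameworks in the plane in terms of colored graphs. Their work came
out of a project on zeolites, and it ends with questions about other
crystallographic groups and about sub-lattices. Here we take up the
three-dimensional problem that motivated it, along with those two questions.

\subsection{Main theorem}
A zeolite with $n$ tetrahedra per cell has $2n$ pins per cell. The $6n$ pin
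equations balance the $6n$ freedoms of the bodies. The lattice contributes six
strains and there are three trivial translations, so Maxwell's count predicts
three degrees of freedom.

The count can fail. Two bodies that share two pins are joined by a hinge, and
the six equations for these pins have rank five. The same happens if each of the
two bodies is replaced by a finite assembly of tetrahedra with four outer
corners. Let $h=h(G,\gamma)$ be the largest number of such hinges per cell that
can be exhibited at once; the precise definition is in
Section~\ref{sec:graphs}. Our main theorem says that there is no other
correction, on any cell.

\begin{theorem}\label{thm:main}
Let $(G,\gamma)$ be a $4$-regular, $4$-edge-connected $\Lambda$-colored graph
with connected development. A generic zeolite on $(G,\gamma)$ has exactly
\begin{itemize}
\item $3+h$ degrees of freedom with a flexible lattice;
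\item $3+\ell h$ degrees of freedom if periodicity is required only for a
flexible sub-lattice of index $\ell$;
\item $\max\{0,h-3\}$ degrees of freedom with the lattice fixed.
\end{itemize}
\end{theorem}

Thus Maxwell's count is correct if and only if $h=0$, a condition that can be
tested in polynomial time. In that case every non-trivial motion deforms the
lattice, and enlarging the cell never releases a new one. Every
$4$-edge-connected zeolite net has cells for which the quotient is
$4$-edge-connected (Lemma~\ref{lem:cell}).

\subsection{Examples}
The quotient graph of cristobalite has two vertices and four parallel edges.
That of quartz is a triangle with each edge doubled, parallel edges having
different colors. Both have $h=0$. So does every graph in
Theorem~\ref{thm:main} whose only $4$-edge-cuts surround single vertices.
Replacing one tetrahedron by two that share an edge makes $h$ positive.

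Beyond zeolites, hinges need not be visible locally. Join two bodies through
seven others, each pinned once to both, and give all edges color zero. Maxwell's
count for this finite structure is $54-42=12$. If the first two bodies move as
one, seven hinges appear, and the count becomes $48-35=13$.

\subsection{Space groups and arbitrary bodies}
Let $\Gamma$ be a space group acting freely on the bodies and pins. Let
$s_\Gamma$ be its number of lattice parameters, and let $t_\Gamma$ be the
dimension of the space of vectors fixed by its point group. \emph{Necklaces},
which are essentially doubled cycles, are defined in Section~\ref{sec:graphs}.

\begin{theorem}\label{thm:groups}
Let $\Gamma$ be any space group. Let $(G,\gamma)$ be a $4$-regular,
$4$-edge-connected $\Gamma$-colored graph that is not a necklace, and suppose
that $G-e$ has connected development for every edge $e$. A generic
$\Gamma$-symmetric zeolite on $(G,\gamma)$ has exactly $s_\Gamma-t_\Gamma+h$
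symmetry-preserving degrees of freedom.
\end{theorem}

Our last theorem makes no assumption on the graph. A \emph{pattern} holds some
bodies still and groups the others into $r$ orbits of finite rigid pieces. The
pins that are not absorbed by the pattern fall into \emph{bundles}
(Section~\ref{sec:graphs}). Give a bundle $B$ the weight $w(B)=3$, $5$ or $6$
according as it has one, two or more pins, and put
\[
\phi(G,\gamma)=\max_{\text{patterns}}\Bigl(6r-\sum_B w(B)\Bigr).
\]

\begin{theorem}\label{thm:density}
Let $(G,\gamma)$ be any $\Lambda$-colored graph, and take a generic body-pin
framework on it. The infinitesimal motions with a given generic wave vector form
a space of dimension $\phi(G,\gamma)$. With respect to the flexible sub-lattice
$q\Lambda$, the framework has $\phi(G,\gamma)\,q^3+O(q^2)$ infinitesimal degrees
of freedom.
\end{theorem}

We do not obtain the exact count on a single cell for arbitrary body-pin graphs;
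see Section~\ref{sec:conclusions}.

\subsection{Roadmap and guide to reading}
The lower bounds are counting arguments (Section~\ref{sec:motions}). The upper
bounds have two steps.

\smallskip\noindent\textbf{The elimination step:}
The velocity field of a body is a \emph{twist}. If two bodies share a pin, the
difference of their twists is null for a quadratic form $Q$
(Section~\ref{sec:twists}). Unless this difference is zero, it confines the pin
to a line. In Section~\ref{sec:generic} we use this to eliminate the pins. The
problem becomes one of bounding the transcendence degree of the twists of a
generic motion.

\smallskip\noindent\textbf{The dimension step:}
We add the twists one at a time. Each null difference should lower the dimension
by one. This can fail when the neighbors of a twist are in special position, but
special position lowers the dimension elsewhere. Section~\ref{sec:upper} does the
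accounting for zeolites. Section~\ref{sec:null} does it for arbitrary graphs,
with the help of a count matroid.

\subsection{Related work: periodic rigidity and zeolites}
The flexible-lattice model is due to Borcea and Streinu \cite{BS10}, who also
analyzed ideal quartz, cristobalite and tridymite \cite{BS11}. Guest and
Hutchinson \cite{GH03} showed that periodic structures with balanced counts have
lattice-deforming mechanisms. The flexibility of zeolites and the growth of the
number of mechanisms with the cell were studied computationally in
\cite{SWTT06,KDRT11}. The decomposition by wave vectors is standard; see
\cite{P14,MT14}.

In space, combinatorial characterizations are known for periodic
\emph{body-bar} frameworks \cite{BST15,R12,T15}. Borcea, Streinu and Tanigawa
\cite{BST15} list the periodic body-pin case as open. A pin is not equivalent to
three generic bars, as the hinge shows.

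\subsection{Related work: finite body-pin frameworks}
When all colors are zero, Theorem~\ref{thm:density} is the partition formula
conjectured for finite body-pin frameworks; see \cite{KT18}. Jackson, Jord\'an
and Vill\'anyi \cite{JJV26} proved that formula for the cofactor matroid. To our
recollection, a proof for finite frameworks has been announced by Zheng
\cite{Z26}, and it also passes from pins to null differences of twists. We do
not use it, and we claim no novelty for the finite case or for that passage.

Raz \cite{Raz17} relates planar rigidity to dimensions of varieties of incident
lines, which is an analogue of our elimination step. Building an orthogonal
representation one vertex at a time goes back to Lov\'asz, Saks and Schrijver
\cite{LSS89}.

\subsection{Notations}
The graph $G=(V,E)$ is finite, may have loops and parallel edges, and has $m$
edges. All fields are countable subfields of $\C$, and dot and cross products
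are extended bilinearly. We write $\td_k(x)$ for the transcendence degree of
$k(x)$ over $k$, and $\td_k(x\mid y)$ for that of $k(x,y)$ over $k(y)$. The
letter $\Gamma$ denotes a space group, regarded as a group of isometries
$g(x)=R_gx+\tau_g$. The case of a lattice is $\Gamma=\Lambda$.

\section{Colored graphs, blocks and patterns}\label{sec:graphs}

\subsection{Colored graphs}
A \emph{$\Gamma$-colored graph} is a directed graph with a color
$\gamma_e\in\Gamma$ on each edge. Its development has vertex set
$\Gamma\times V$ and, for each $g\in\Gamma$ and each edge $e=ij$, an edge from
$(g,i)$ to $(g\gamma_e,j)$.

The development does not change if we reverse an edge and invert its color. Nor
does it change if we choose new representatives $(g_i,i)$ of the vertices, which
replaces $\gamma_e$ by $g_i\gamma_eg_j^{-1}$. The latter operation is
\emph{switching}. A subgraph is \emph{balanced} if some switching makes all its
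colors trivial. If the development is connected, then the colors generate
$\Gamma$ after any switching.

\subsection{Blocks and hinges}
Let $G$ be $4$-regular, so that all its edge cuts have even size. A \emph{block}
is a set of vertices that induces a balanced subgraph and has exactly four
boundary edges. A \emph{hinge} is a pair of disjoint blocks whose union is a
block. The two blocks of a hinge are joined by exactly two edges. Once both
blocks are switched to have trivial colors, these edges, oriented alike, have
the same color.

In Theorems~\ref{thm:main} and~\ref{thm:groups} the graph has at least two
vertices, because $\Lambda$ needs three generators and no space group is cyclic.
By $4$-edge-connectivity it has no loops, so single vertices are blocks. Define
$h(G,\gamma)$ to be the maximum, over all partitions of $V$ into blocks, of the
number of pairs of parts that are hinges.

Thus $h=0$ exactly when there is no hinge. In a $4$-edge-connected graph, both
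sides of a $4$-edge-cut are connected. So the blocks can be listed, and the
condition $h=0$ tested, by deleting four edges in all possible ways.

We call $(G,\gamma)$ a \emph{necklace} if $V$ has a partition into blocks whose
contraction is either a cycle with all edges doubled, or two vertices joined by
four edges.

\subsection{Choosing the cell}
The next lemma explains the scope of Theorem~\ref{thm:main}. It is not used in
the proofs.

\begin{lemma}\label{lem:cell}
If the development of a $4$-regular $\Lambda$-colored graph is
$4$-edge-connected, then so is its quotient by $q\Lambda$, for all large primes
$q$.
\end{lemma}
\begin{proof}
Otherwise the quotient has a $2$-edge-cut. Let $A$ be a smallest side of such a
cut. By submodularity of the cut function, the translates of $A$ are pairwise
equal or disjoint. The stabilizer of $A$ in $\Lambda/q\Lambda$ has odd order and
acts freely on the two boundary edges, so it is trivial. Hence $|A|\le|V|$. The
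net color of a cycle in $A$ is therefore bounded independently of $q$. It lies
in $q\Lambda$, so it is zero for large $q$. Then $A$ lifts to a finite set in
the development with two boundary edges, a contradiction.
\end{proof}

\subsection{Patterns}
Let $(G,\gamma)$ be any $\Lambda$-colored graph. A \emph{pattern} consists of a
switching, a possibly empty set $V_0\subseteq V$, and a partition of
$V\setminus V_0$ into $r\ge0$ parts. The parts need not induce connected
subgraphs. Discard the edges inside $V_0$ and the edges of color zero inside a
part. The other edges are grouped into non-empty \emph{bundles} of two kinds:
\begin{itemize}
\item The edges joining two given parts that, oriented alike, have a given
color.
\item For a given part, its edges to $V_0$ together with all its remaining
internal edges.
\end{itemize}
This completes the definition of $\phi(G,\gamma)$.

\section{Twists}\label{sec:twists}

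\subsection{Null pairs}
A \emph{twist} $X=(\omega,v)\in\C^6$ is the vector field
$X(x)=\omega\times x+v$. We call $\omega$ its \emph{angular part}, and put
$Q(X)=\omega\cdot v$. A non-zero twist vanishes somewhere if and only if
$\omega\ne0$ and $Q(X)=0$, and its zero set is then a line. Consequently,
vanishing at one, two or more given points imposes at most $3$, $5$ or $6$
linear conditions on a twist.

Twists $X$ and $Y$ form a \emph{null pair} if $Q(X-Y)=0$. Give
$\C^8=\C\oplus\C^6\oplus\C$ the non-degenerate quadratic form
$(a,X,b)\mapsto Q(X)-ab$, and lift $X$ to the isotropic vector
\[
\hat X=(1,X,Q(X)).
\]
Then $X$ and $Y$ form a null pair if and only if $\hat X\perp\hat Y$.

Twists are \emph{independent} if their lifts are linearly independent. Two
distinct twists are independent. Three distinct dependent twists are collinear.
They are also pairwise null, since a line that meets a quadric in three points
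lies on it.

\begin{lemma}\label{lem:drop}
Let $W\subseteq K^8$ be a subspace of dimension $u\le4$, and suppose that
$\hat X\perp W$. Then $\td_K(X)\le6-u$, unless $u=4$ and $W$ is totally
isotropic.
\end{lemma}
\begin{proof}
The point $[\hat X]$ lies on the quadric and in the projective space
$\mathbb P(W^\perp)$, which has dimension $7-u$. The intersection has dimension
$6-u$ unless $W^\perp$ is totally isotropic. That forces $u=4$ and $W=W^\perp$.
\end{proof}

\subsection{The action of isometries}
An isometry $g$ acts on twists by $(g_*X)(x)=R_gX(g^{-1}x)$. This multiplies $Q$
by $\det R_g$. Translation by $\gamma$ sends $(\omega,v)$ to
$(\omega,v-\omega\times\gamma)$.

\begin{lemma}\label{lem:eigen}
If $g\ne1$, every eigenspace of $g_*$ has dimension at most four.
\end{lemma}
\begin{proof}
The map $g_*$ acts by $R_g$ on the subspace $\omega=0$, and by $(\det R_g)R_g$
on the quotient. If $R_g\ne\pm I$, neither action is scalar, which gives the
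bound $2+2$. If $R_g=-I$, they are different scalars, which gives the bound $3$.
If $R_g=I$, the only eigenspace is $\{\omega\times\tau_g=0\}$.
\end{proof}

\section{Infinitesimal motions}\label{sec:motions}

\subsection{The pin equations}
A realization assigns a point $p_e\in\R^3$ to each edge. The pin between the
bodies $(g,i)$ and $(g\gamma_e,j)$ is at $g(p_e)$.

By Bieberbach's theorem, a deformation of $\Gamma$ is a conjugation by affine
maps. After subtracting a rigid motion, it is given to first order by a
\emph{strain}: a symmetric matrix $S$ that commutes with all $R_g$. The strains
form a space $\cS_\Gamma$ of dimension $s_\Gamma$.

Fix a subspace $\cS\subseteq\cS_\Gamma$ of dimension $s$ and a character
$z\colon\Gamma\to\C^*$, written $g\mapsto z^g$. We always assume that either
$z=1$, or $\Gamma=\Lambda$ and $\cS=0$. Each $S\in\cS\otimes\C$ defines an
affine action of $\Gamma$ on twists,
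\begin{equation}\label{eq:action}
g\cdot X=z^g\,g_*X+(0,S\tau_g),
\end{equation}
which preserves null pairs. A \emph{motion} consists of such an $S$ and twists
$(X_i)_{i\in V}$ that satisfy
\begin{equation}\label{eq:pin}
Y_e(p_e)=0,\qquad\text{where } Y_e=\gamma_e\cdot X_j-X_i,
\end{equation}
for every edge $e=ij$. The body $(g,i)$ has the velocity field $g\cdot X_i$.

The system \eqref{eq:pin} is linear in $(X,S)$. Let $f=f(\cS,z)$ be the
dimension of its solution space. The flexible lattice is the case
$(\cS_\Gamma,1)$, the fixed lattice is $(0,1)$, and $(0,z)$ gives the motions
with \emph{wave vector} $z$.

A motion is \emph{trivial} if all $X_i$ equal one twist $(\omega,v)$ fixed by
$\Gamma$. For $z\ne1$ this twist is zero. For $z=1$ we get
$S\tau=\omega\times\tau$ for all translations $\tau\in\Gamma$. Hence $S=0$,
$\omega=0$, and $v$ is fixed by the point group. So the trivial motions have
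dimension $t=t_\Gamma$ if $z=1$, and $t=0$ otherwise. The number of
\emph{infinitesimal degrees of freedom} is $f-t$.

\subsection{Sub-lattices}
\begin{lemma}\label{lem:bloch}
Let $\Lambda'\le\Lambda$ have finite index. The flexible-lattice motions of a
$\Lambda$-periodic framework, regarded as $\Lambda'$-periodic, have dimension
\[
f(\cS_\Lambda,1)+\sum_{z\ne1}f(0,z),
\]
where $z$ runs over the non-trivial characters of $\Lambda/\Lambda'$.
\end{lemma}
\begin{proof}
Record a motion by $S$ and the twists $X_a$ of all bodies $a$ in the
development. Let $\gamma\in\Lambda$ fix $S$ and replace $X_a$ by
$\gamma_*X_{\gamma^{-1}a}+(0,S\gamma)$. This is a linear action of the finite
abelian group $\Lambda/\Lambda'$ on the motions. The invariant motions are the
$\Lambda$-periodic ones. On the other eigenspaces $S=0$, and these are the
solution spaces for the wave vectors $z\ne1$.
\end{proof}

\subsection{Lower bounds}
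The following bounds hold for all positions of the pins.

\begin{lemma}\label{lem:lowerh}
If $G$ is $4$-regular and has a partition into connected blocks with $h'$
hinges, then $f\ge s+h'$.
\end{lemma}
\begin{proof}
Switch the blocks to trivial colors, and give all vertices of a block the same
twist. With $r$ blocks, there remain $6r+s$ unknowns and $2r$ edges. The two
edges of a hinge have the same $Y_e$, so they impose at most five conditions.
The rank is at most $6r-h'$.
\end{proof}

\begin{lemma}\label{lem:lowerphi}
Let $z$ be injective on $\Lambda$. Given a pattern, take $X_i$ to be zero on
$V_0$ and constant on each part. Then the equations of a bundle say that a
single twist vanishes at certain translates of its pins, by vectors that depend
only on $z$ and the colors. In particular, $f(0,z)\ge\phi(G,\gamma)$.
\end{lemma}
\begin{proof}
This is clear for bundles of the first kind and for edges to $V_0$. An edge of
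color $\gamma\ne0$ inside a part with twist $X$ gives
\[
0=z^\gamma X(p_e-\gamma)-X(p_e)
 =(z^\gamma-1)\,X\Bigl(p_e-\frac{z^\gamma}{z^\gamma-1}\,\gamma\Bigr).
\]
So each bundle $B$ imposes at most $w(B)$ conditions on the $6r$ unknowns.
\end{proof}

\section{Generic motions}\label{sec:generic}
Let $k_0$ be an algebraically closed field over which $\Gamma$, $\cS$ and $z$
are defined. From now on the $3m$ coordinates of $p$ are algebraically
independent over $k_0$. Switching and reversing edges move the points $p_e$ by
elements of $\Gamma$, so they preserve this property.

Choose a basis of the motions over $k_0(p)$. A \emph{generic motion} $(X,S)$ is
a linear combination of this basis whose coefficients are algebraically
independent over $k_0(p)$. It satisfies
\[
\td_{k_0}(p,X,S)=3m+f.
\]
No solution of \eqref{eq:pin} with algebraically independent pins, real or
complex, has larger transcendence degree.

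\subsection{Eliminating the pins}
Fix a generic motion. An edge is \emph{collapsed} if $Y_e=0$, and
\emph{moving} otherwise. Let $m'$ be the number of moving edges.

\begin{lemma}\label{lem:eliminate}
We have $f\le\td_{k_0}(X,S)-2m'$. Moreover, every non-empty set $F$ of moving
edges satisfies $\td_{k_0}(Y_e:e\in F)\ge2|F|+1$.
\end{lemma}
\begin{proof}
The pin of a moving edge lies on a line determined by $Y_e$. Hence
$\td_{k_0}(p\mid X,S)\le3m-2m'$, which is the first claim. A non-zero coordinate
of $Y_e$ is transcendental over $k_0(p)$. So the pins and twists of $F$ together
have transcendence degree at least $3|F|+1$, while the pins add at most $|F|$ to
that of the twists.
\end{proof}

\subsection{Clusters}
Let $k$ be the algebraic closure of $k_0(S)$, and write $\td$ for $\td_k$. The
action \eqref{eq:action} is defined over $k$.

Two vertices belong to the same \emph{cluster} if their twists lie in the same
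$\Gamma$-orbit. After switching, all vertices of a cluster $A$ have the same
twist $X_A$, which can be any chosen member of the orbit. A collapsed edge then
lies inside a cluster $A$, and its color fixes $X_A$.

Let $H$ be the colored graph whose vertices are the clusters and whose edges are
the moving edges. An edge $e$ of $H$, oriented from $A$ to $B$, gives the
\emph{neighbor} $\gamma_e\cdot X_B$ of $X_A$. Each neighbor forms a null pair
with $X_A$. Neighbors are twists, so different edges may give the same neighbor.
When a set of clusters appears inside $\td$, it stands for their twists.

\begin{lemma}\label{lem:mobile}
Suppose that $A$ has degree four and no loop in $H$, and that $X_A$ has trivial
stabilizer. Then $\td(A\mid\text{all other clusters})\ge2$.
\end{lemma}
\begin{proof}
Let $K$ be the algebraic closure of the field generated over $k$ by the other
twists. The twists that form null pairs with all neighbors of $X_A$ are cut out
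by four equations over $K$. Let $Z$ be an irreducible component of this set that
contains $X_A$. Then $\dim Z\ge2$.

Replace $X_A$ by a generic point of $Z$ over $K$. The new tuple $(X',S)$
specializes to $(X,S)$. Collapsed edges stay collapsed, since those in $A$ have
trivial color. For a moving edge, $Y'_e$ is null and has non-zero angular part.
Choose $p'_e$ generically on the zero line of $Y'_e$ for moving edges, and
generically in space for collapsed edges.

Over the open set where those angular parts are non-zero, the admissible pins
form an affine bundle. So $(p',X',S)$ specializes to $(p,X,S)$, and the
coordinates of $p'$ are algebraically independent over $k_0$. Therefore
\[
\td_{k_0}(X',S)+3m-2m'=\td_{k_0}(p',X',S)\le3m+f.
\]
Lemma~\ref{lem:eliminate} now gives $\td_{k_0}(X',S)\le\td_{k_0}(X,S)$. This
says that $\dim Z\le\td_K(X_A)$.
\end{proof}

\section{The upper bound for zeolites}\label{sec:upper}
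This section proves the following.

\begin{prop}\label{prop:upper}
Under the hypotheses of Theorem~\ref{thm:main} or of Theorem~\ref{thm:groups},
we have $f(\cS,z)\le\max\{t,s+h\}$.
\end{prop}

By Lemma~\ref{lem:eliminate}, it is enough to show that $f\le t$ or that
\begin{equation}\label{eq:goal}
\td(X)\le 2m'+h=\sum_A\deg_HA+h.
\end{equation}

\subsection{A single cluster}
Suppose that there is only one cluster, with twist $(\omega,v)$.
\begin{itemize}
\item If $m'\ge3$, then \eqref{eq:goal} is clear.
\item If $m'=2$, some collapsed edge has a non-trivial color. In
Theorem~\ref{thm:main} this is because $\Lambda$ needs three generators. In
Theorem~\ref{thm:groups}, delete one moving edge and use that $\Gamma$ is not
cyclic. Lemma~\ref{lem:eigen} gives $\td(X)\le4$.
\item The case $m'=1$ does not occur. In Theorem~\ref{thm:groups}, the colors of
the collapsed edges would generate $\Gamma$, so the last edge would collapse
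too. In Theorem~\ref{thm:main}, the moving edge $e$ has angular part
$(z^{\gamma_e}-1)\omega\ne0$. So $S=0$, and all colors that fix the twist are
parallel to $\omega$. The colors then generate a group of rank at most two.
\item If $m'=0$, the generic motion is trivial, and $f=t$.
\end{itemize}
From now on there are at least two clusters. Then $H$ is $4$-edge-connected and
all its degrees are even.

\subsection{Free clusters}
Let $U$ be a maximal set of clusters, possibly empty, with
$\td(U)\le\sum_{A\in U}\deg_HA$. Call the other clusters \emph{free}. By
maximality, every non-empty set $D$ of free clusters satisfies
\begin{equation}\label{eq:free}
\td(D\mid U)>\sum_{A\in D}\deg_HA\ge4|D|.
\end{equation}
This has several consequences for a free cluster $A$.
\begin{itemize}
\item It has degree four, and hence no loop in $H$.
\item Its twist has trivial stabilizer, by Lemma~\ref{lem:eigen}. So $A$ is a
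block.
\item At most one of its neighbors comes from $U$, by Lemma~\ref{lem:drop}.
\end{itemize}
Three edges at $A$ cannot give the same neighbor, since three generic points are
not collinear. So $A$ has at most two edges to $U$.

If two free clusters are joined by three or more edges, then by
$4$-edge-connectivity they are all of $H$. We postpone this case to
Section~\ref{sec:necklaces}. Otherwise, two edges between free clusters give the
same neighbor only when these clusters form a hinge. There are at most $h$
hinges between free clusters, since single vertices complete the free clusters
to a partition into blocks.

\begin{lemma}\label{lem:three}
Any three distinct neighbors of a free cluster are independent.
\end{lemma}
\begin{proof}
Suppose that three of them are collinear. One comes from a free cluster $B$. If
the other two do not come from $B$, then $X_B$ has transcendence degree at most
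one over the other clusters. This contradicts Lemma~\ref{lem:mobile}.

So the three twists are $P$, $g\cdot P$ and
\[
P'=\lambda P+(1-\lambda)\,g\cdot P,
\]
where $P$ comes from $B$, $g\ne1$, and $P'$ comes from a cluster $B'\ne B$. If
the linear map $\lambda+(1-\lambda)z^gg_*$ is invertible, then $P$ is determined
by $P'$ and $\lambda$. This contradicts Lemma~\ref{lem:mobile} again.

Otherwise $\lambda\in k$. Then $P'$ is determined by $P$, and
Lemma~\ref{lem:eigen} gives $\td(P\mid P')\le4$. If $B'\in U$, we get
$\td(B\mid U)\le4$. If $B'$ is free, we get $\td(B,B'\mid U)\le6$. Both
contradict \eqref{eq:free}.
\end{proof}

\subsection{Ordering the clusters}
Let $D$ be a component of $H-U$. Choose a root in $D$. List $U$ first, and then
$D$ by decreasing distance from the root. Let $\nu(A)$ be the number of distinct
neighbors of $X_A$ that come from earlier clusters. Only the root can have
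$\nu=4$. Lemmas~\ref{lem:drop} and~\ref{lem:three} give
\begin{equation}\label{eq:order}
\td(A\mid\text{earlier clusters})\le6-\min\{\nu(A),3\}.
\end{equation}
Suppose that $D$ contains $e_D$ edges and $h_D$ hinges, and has $b_D$ edges to
$U$. Then
\[
\sum_{A\in D}\nu(A)\ge e_D-h_D+b_D/2=2|D|-h_D,
\]
with strict inequality if some cluster in $D$ has exactly one edge to $U$. If
some cluster has two edges to $U$, or belongs to a hinge in $D$, choose it as
the root, so that $\nu\le3$ throughout. In each of these cases, summing
\eqref{eq:order} gives
\[
\td(D\mid U)\le4|D|+h_D.
\]
This proves \eqref{eq:goal}, unless $U=\emptyset$ and no two clusters form a
hinge.

\subsection{The remaining case}
Suppose that $U=\emptyset$, that there are $n\ge3$ clusters with no hinge among
them, and that \eqref{eq:goal} fails. Then $\td(X)\ge4n+1$.

Let $D$ be a non-empty proper set of clusters that spans $e_D$ edges, and put
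$c(D)=6|D|-\td(D)$. Suppose that $H-D$ has $\kappa$ components. List $D$ first,
and then each component in the order used above. By \eqref{eq:order},
\[
4n+1\le\td(X)\le6n-c(D)-(2n-e_D)+\kappa.
\]
Each component sends at least four edges to $D$, so $4\kappa\le4|D|-2e_D$. Hence
\begin{equation}\label{eq:tight}
c(D)\le|D|-1+e_D/2.
\end{equation}
In particular, each single twist $X_A$ has transcendence degree six.

Next let $A$ and $B$ be joined by $\mu\in\{1,2\}$ edges. Take $A$ as the root,
and list $B$ just before it. The bounds \eqref{eq:order} add up to $4n+1$, so
all of them are equalities. For $A$ and $B$, with Lemma~\ref{lem:drop}, this
says:
\begin{itemize}
\item[(a)] The four neighbors of $X_A$ are dependent or pairwise null.
\item[(b)] $X_B$ has transcendence degree $2+\mu$ over the clusters other than
$A$ and $B$.
\end{itemize}

\begin{lemma}\label{lem:doubled}
In this situation, $H$ is a cycle with all edges doubled.
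\end{lemma}
\begin{proof}
Suppose that $A$ and $B$ are joined by a single edge. If the neighbors of $X_A$
were dependent, the one from $B$ would lie in the plane of the other three, by
Lemma~\ref{lem:three}. This contradicts (b). So they are pairwise null.

Let $D$ be the set of clusters adjacent to $A$. If $|D|=3$, list first the
cluster that supplies two neighbors. Lemma~\ref{lem:drop} gives
$c(D)\ge0+2+3$. Since $e_D\le4$, this contradicts \eqref{eq:tight}. So a cluster
with one single edge has four single edges, and $|D|=4$.

Now $c(D)\ge0+1+2+3$, and \eqref{eq:tight} forces $e_D=6$. Every cluster in $D$
has a single edge, so $H=K_5$. Switch so that the edges at $A$ have trivial
color. If an edge $BB'$ in $D$ had a non-trivial color, then $X_B$ would form
null pairs with two distinct members of the orbit of $X_{B'}$. This would give
$c(\{B,B'\})\ge2$, against \eqref{eq:tight}. So all colors are trivial, although
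the development is connected. This is a contradiction.
\end{proof}

Both here and in the postponed case, $(G,\gamma)$ is a necklace. This proves
Proposition~\ref{prop:upper} under the hypotheses of Theorem~\ref{thm:groups}.

\subsection{Necklaces}\label{sec:necklaces}
Let $\Gamma=\Lambda$. For a twist $P=(\omega,v)$ with $\omega\ne0$, let $M_P$ be
the matrix of $x\mapsto Sx-\omega\times x$. Recall that $S=0$ or $z=1$. By
\eqref{eq:action}, a dependency $\lambda$ among translates $\gamma_a\cdot P$
satisfies
\begin{equation}\label{eq:translates}
\sum_a\lambda_a=\sum_a\lambda_az^{\gamma_a}=0
\quad\text{and}\quad M_P\,\eta=0,
\qquad\text{where }\eta=\sum_a\lambda_az^{\gamma_a}\gamma_a.
\end{equation}
If the $\gamma_a$ are affinely independent, then $\lambda\mapsto\eta$ is
injective on the solutions of the first two equations.

\smallskip\noindent\textbf{Case 1:} \emph{$H$ is the doubled cycle of
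Lemma~\ref{lem:doubled}.}

Each double edge has a color difference, which is a non-zero vector defined up
to sign. We show that consecutive differences are parallel. After switching, the
colors then generate a group of rank at most two, which is a contradiction.

Let $A,B,C$ be consecutive clusters. Write the neighbors of $X_A$ as
$X_B$, $\gamma\cdot X_B$, $Z$, $Z'$. Write the neighbors of $X_B$ that come from
$C$ as $P$, $\gamma'\cdot P$. Let $K$ be the algebraic closure of the field
generated over $k$ by the clusters other than $A$ and $B$. We know that
$\td_K(X_B)=4$ and $\td(P)=6$. By Lemma~\ref{lem:drop},
\begin{equation}\label{eq:span}
\text{every vector of $K^8$ orthogonal to $\hat X_B$ lies in the span of
$\hat P$ and $\widehat{\gamma'\cdot P}$.}
\end{equation}

Suppose first that the neighbors of $X_A$ are pairwise null. By
\eqref{eq:tight}, the cluster that supplies $Z$ and $Z'$ is adjacent to $B$, so
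it is $C$. By \eqref{eq:span}, the twists $P$, $\gamma'\cdot P$, $Z$ and
$(-\gamma)\cdot Z$ are collinear. All four are translates of $P$. If three of
the translation vectors were affinely independent, then \eqref{eq:translates}
would give a non-zero $\eta$ in a plane defined over $k$ with $M_P\eta=0$. The
direction of $\eta$ has one parameter, and it confines the angular part of $P$
to a line. This contradicts $\td(P)=6$. Hence $\gamma\parallel\gamma'$.

Suppose now that the neighbors of $X_A$ are dependent. By
Lemma~\ref{lem:three}, we can write
\[
\lambda_1X_B+\gamma\cdot X_B+\lambda_3Z+\lambda_4Z'=0,\qquad
\lambda_1+1+\lambda_3+\lambda_4=0.
\]
If $\lambda_1\ne-z^\gamma$, this determines $X_B$ over $K$ from two parameters,
which is impossible. So $\lambda_1=-z^\gamma$. Writing $\omega$ for the angular
part of $X_B$, we find that $\omega\times\gamma$ lies on a line defined over
$K$. Hence $\omega\cdot u=b$ for some $b\in K$ and some non-zero $u\in K^3$ with
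$u\cdot\gamma=0$. This says that $\hat X_B\perp(0,(0,u),b)$.

By \eqref{eq:span}, the twist $\gamma'\cdot P-P$ is a multiple of $(0,u)$. So
$z^{\gamma'}=1$ and $\gamma\cdot M_P\gamma'=0$. The angular part of $P$ is
generic over $k$, so again $\gamma\parallel\gamma'$.

\smallskip\noindent\textbf{Case 2:} \emph{$H$ has two free clusters $A,B$,
joined by four edges.}

The differences of the four colors generate $\Lambda$, so the colors are
affinely independent. Put $P=X_B=(\omega,v)$. By \eqref{eq:free} we have
$\td(P)\ge5$, so $\omega\ne0$. For \eqref{eq:goal} it suffices to show that
$\td(X)\le8$.

Let $z\ne1$. The four numbers $z^{\gamma_a}$ are not all equal, so $\eta$ in
\eqref{eq:translates} ranges over a plane defined over $k$. A dependency has
$\eta\parallel\omega$, so there is at most one up to scale. If there is one,
then $\omega$ lies in that plane, and $\td(X)\le5+3$. If there is none, then
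$\td(X)\le6+2$, unless the four neighbors are pairwise null. For $S=0$ we have
\begin{equation}\label{eq:Qtranslates}
Q(\gamma\cdot P-\gamma'\cdot P)=(z^\gamma-z^{\gamma'})^2\,Q(P).
\end{equation}
So in the last case $Q(P)=0$, and $\td(X)\le5+3$.

Let $z=1$. The neighbors of $X_A$ are $P+(0,M_P\gamma_a)$. Subtracting their
null equations shows that the angular part of $X_A-P$, which is non-zero, is
orthogonal to the image of $M_P$. Hence
\[
0=\det M_P=\det S+\omega^{\mathsf T}S\omega.
\]
Only finitely many matrices of rank at most one have symmetric part $S$, by
unique factorization of the quadratic form. Since $\td(P)\ge5$, the matrix $M_P$
has rank two. So three of the neighbors are independent, and
$\td(X_A\mid P)\le3$. If $S\ne0$, the displayed equation gives $\td(P)\le5$, and
so $\td(X)\le8$. If $S=0$, Lemma~\ref{lem:eliminate} gives $f\le9-8\le t$.

This completes the proof of Proposition~\ref{prop:upper}.\hfill$\qed$

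\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:groups}}

\subsection{The counts}
Lemma~\ref{lem:lowerh} and Proposition~\ref{prop:upper} give
\[
f(\cS,z)=\max\{t,s+h\}.
\]
Every symmetric matrix supported on the fixed space of the point group is a
strain, so $s_\Gamma\ge t_\Gamma$. Taking $\cS=\cS_\Gamma$ and $z=1$ gives the count in Theorem~\ref{thm:groups}.

For $\Gamma=\Lambda$ we get
\[
f(\cS_\Lambda,1)=6+h,\qquad f(0,1)=\max\{3,h\},\qquad f(0,z)=h\quad(z\ne1).
\]
The field $k_0$ contains all roots of unity. So the last equality holds for all
non-trivial characters of finite order at the same generic realization.
Lemma~\ref{lem:bloch} now gives $6+\ell h$ motions for a sub-lattice of index
$\ell$. Subtracting the three translations gives the counts in
Theorem~\ref{thm:main}.

\subsection{Continuous motions}
The four pins of each body are affinely independent. So the motions are
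identified with the kernel of the differential of the map that sends the pins
and the lattice parameters to the edge lengths of the tetrahedra.

The lower bound $\max\{t,s+h\}$ on the dimension of this kernel holds at all
nearby realizations. For a sub-lattice, the same is true of the bound
$6+\ell h$, by Lemma~\ref{lem:lowerh} applied to the lifted partition. Hence the
differential has locally constant rank. As in Asimow and Roth \cite{AR78}, the
realizations with the same edge lengths locally form a manifold whose tangent
space is the kernel. The infinitesimal and continuous counts therefore agree.
\hfill$\qed$

\section{Null configurations}\label{section8}\label{sec:null}
We turn to arbitrary graphs. In this section and the next, $\Gamma=\Lambda$ and
$S=0$. The wave vector $z$ is \emph{generic}: its values on a basis of $\Lambda$
are algebraically independent over the field generated by the coordinates of
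$\Lambda$. Every non-zero twist then has trivial stabilizer.

\subsection{The null graph}
A \emph{configuration} is a list of non-zero twists $X_1,\dots,X_n$ in distinct
orbits. It need not come from a motion. Its \emph{points} are $0$ and the twists
$\gamma\cdot X_i$. Its \emph{codimension} is $c=6n-\td(X_1,\dots,X_n)$.

The edges of the \emph{null graph} $\cN$ are the orbits of null pairs of points
that lie in different orbits. We regard $\cN$ as a colored graph on
$\{1,\dots,n\}$, in which a null pair $\{X_i,0\}$ is a half-edge at $i$. In this
section, the \emph{neighbors} of $X_i$ are all the points outside its orbit that
form null pairs with it. They correspond bijectively to the edges at $i$.

\subsection{A count matroid}
Define $\theta(0)=0$ and $\theta(\gamma\cdot X_i)=z^\gamma\mathbf e_i\in k^n$.
An edge $\{P,P'\}$ has the non-zero vector $\theta(P)-\theta(P')$, defined up to
scale. Let $\rk F$ be the dimension of the span of the vectors of an edge set
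$F$.

A vector annihilating those of a connected set $F$ is determined by one of its
coordinates on $F$. So if $F$ is connected and has $n'$ vertices, then
$\rk F=n'-1$ when $F$ is balanced and has no half-edge, and $\rk F=n'$
otherwise.

Call $F$ \emph{sparse} if $|F'|\le2\rk F'-1$ for all non-empty $F'\subseteq F$.
Call it \emph{tight} if in addition $|F|=2\rk F-1$. The function $2\rk-1$ is
increasing and submodular. By the theorem of Edmonds and Rota
\cite[Section 11.1]{O11}, the sparse sets are therefore the independent sets of
a matroid. Submodularity also shows that two tight subsets of a sparse set with
a common edge have a tight union. Let $\rho$ be the rank function of this
matroid, and put
\[
\rho_i=\rho(\cN)-\rho(\cN-i).
\]

\begin{lemma}\label{lem:clique}
If the neighbors of $X_i$ are pairwise null, then $\rho_i\le2$.
\end{lemma}
\begin{proof}
Suppose that a basis $I$ of $\cN-i$ stays sparse when we add the edges to three
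neighbors $P_1,P_2,P_3$. Each vector $\theta_{ab}=\theta(P_a)-\theta(P_b)$ is,
up to scale, the vector of an edge of $\cN-i$. This is clear if $P_a$ and $P_b$
lie in different orbits. If they lie in the same orbit, then
\eqref{eq:Qtranslates} supplies a half-edge. As $I$ is maximal, $\theta_{ab}$
lies in the span of a tight set $T_{ab}\subseteq I$.

If two of these three sets share an edge, let $T$ be the union of those two.
Otherwise let $T$ be the union of all three. In the latter case the relation
$\theta_{12}+\theta_{23}+\theta_{31}=0$ gives $\rk T\le\sum\rk T_{ab}-1$, while
$|T|=2\sum\rk T_{ab}-3$. In both cases $T$ is tight and its span contains every
$\theta_{ab}$. Adding the three edges at $i$ raises $\rk T$ by only one, which
violates sparsity.
\end{proof}

\subsection{Degenerate sets}
A set of points is \emph{degenerate} if it consists of
\begin{itemize}
\item one non-zero point with zero angular part; or
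\item three dependent points; or
\item four dependent points that are not pairwise null, and of which any three
are independent.
\end{itemize}
Let $K_i$ be the algebraic closure of $k(X_j:j\ne i)$.

\begin{lemma}\label{lem:degenerate}
Suppose that there is a degenerate set, and that every degenerate set meets the
orbit of $X_i=(\omega,v)$. Then either $\td_{K_i}(X_i)\le2$, or
$\omega\times\eta\in K_i^3$ for some non-zero $\eta\in k^3$.
\end{lemma}
\begin{proof}
This is clear if $\omega=0$. Otherwise take a degenerate set of three or four
points. Write them as $\gamma_1\cdot X_i,\dots,\gamma_j\cdot X_i$ and points
$P_b$, $b>j$, from other orbits. Let $\lambda$ be their dependency, scaled so
that $\lambda_1=1$. Its entries are non-zero and sum to zero. Put
$\zeta_a=z^{\gamma_a}$ and
\[
\mu=\sum_{a\le j}\lambda_a\zeta_a,\qquad
\eta=\sum_{a\le j}\lambda_a\zeta_a\gamma_a.
\]
Then
\begin{equation}\label{eq:dependency}
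(\mu\omega,\ \mu v-\omega\times\eta)=-\sum_{b>j}\lambda_bP_b.
\end{equation}
If $\mu\ne0$, then $X_i$ is determined over $K_i$ by $\lambda$, which has at
most two free parameters. So assume that $\mu=0$. Then $j\ge2$.

\smallskip\noindent\textbf{Case 1:} $j=2$.
Here $\lambda_2=-\zeta_1/\zeta_2\in k$, and $\eta=\zeta_1(\gamma_1-\gamma_2)$ is
a non-zero vector in $k^3$. By \eqref{eq:dependency}, it suffices to show that
the remaining coefficients lie in $K_i$. For three points this is clear.

For four points, $\lambda_3+\lambda_4$ is a non-zero element of $k$, and the
angular parts of $P_3,P_4$ satisfy $\lambda_3\omega_3+\lambda_4\omega_4=0$.
These angular parts are not both zero, since otherwise one of $P_3,P_4$ would be
a degenerate set by itself. Hence $\lambda_3,\lambda_4\in K_i$.

\smallskip\noindent\textbf{Case 2:} $j\ge3$.
There is at most one point $P_b$. It has zero angular part, so it is $0$, and we
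set $\zeta_b=0$ for it. Now \eqref{eq:dependency} gives $\omega\times\eta=0$.

The numbers $\zeta_a$ are distinct, and $\sum\lambda_a=\sum\lambda_a\zeta_a=0$.
If there are four points, then $Q(X_i)\ne0$ by \eqref{eq:Qtranslates}, and the
last coordinates of the lifts give $\sum\lambda_a\zeta_a^2=0$ as well. So
$\lambda_a$ is proportional to $\prod_{a'\ne a}(\zeta_a-\zeta_{a'})^{-1}$, and
$\eta\in k^3$.

It remains to show that $\eta\ne0$. As $\eta$ is a rational function of the
generic character $z$, one example suffices. Take $z^\gamma=e^{u\cdot\gamma}$,
where $u\in\R^3$ separates the $\gamma_a$. Up to a non-zero factor,
$u\cdot\eta$ is a divided difference of $\zeta\log\zeta$ of order two or three,
at distinct points of $[0,\infty)$. It is non-zero by the mean value theorem,
because the second and third derivatives have no zero on $(0,\infty)$.
\end{proof}

\subsection{The codimension bound}
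\begin{prop}\label{prop:codim}
Every configuration satisfies $c\ge\rho(\cN)$. If equality holds, then $\cN$ is
sparse and there is no degenerate set.
\end{prop}
\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. A basis of $\cN$ has at most
$2n-1$ edges. So some vertex $i$ has degree at most three in it, and
$\rho_i\le3$. Put $d=6-\td_{K_i}(X_i)$. Deleting $X_i$ lowers $c$ by $d$, and
lowers $\rho(\cN)$ by $\rho_i$.

The twist $X_i$ has at least $\rho_i$ neighbors. If $\rho_i=3$, two of them form
a non-null pair by Lemma~\ref{lem:clique}, and these two are independent
together with any third. So in every case there are $\rho_i$ independent
neighbors. Lemma~\ref{lem:drop} gives $d\ge\rho_i$, which proves the inequality.

Suppose that equality holds. Then $d=\rho_i$, and equality also holds for the
smaller configuration. So $\cN-i$ is sparse, and every degenerate set meets the
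orbit of $X_i$.

Assume that there is a degenerate set. Since $d\le3$,
Lemma~\ref{lem:degenerate} gives $\omega\times\eta\in K_i^3$. Hence $\hat X_i$
is orthogonal to the two-dimensional subspace
\[
W=\{(0,(0,u),\omega\cdot u):u\in K_i^3,\ u\cdot\eta=0\}\subseteq K_i^8.
\]
By Lemma~\ref{lem:drop}, $d\ge2$. If $X_i$ has a neighbor, adding its lift to
$W$ gives $d\ge3$. If $\rho_i=3$, add the lifts of a non-null pair of neighbors.
Their angular parts differ, so the span has dimension four. It is not totally
isotropic, so $d\ge4$. In all cases $d>\rho_i$, a contradiction.

Finally, assume that $X_i$ has more than $\rho_i$ neighbors. Choose $\rho_i+1$
of them, including a non-null pair if $\rho_i=3$. As there is no degenerate set,
they are independent, and Lemma~\ref{lem:drop} again gives $d>\rho_i$. So $i$
has degree $\rho_i$. Therefore $|\cN|=\rho(\cN)$, and $\cN$ is sparse.
\end{proof}

\section{Proof of Theorem~\ref{thm:density}}

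\subsection{A generic wave vector}
Lemma~\ref{lem:lowerphi} gives $f\ge\phi$. For the reverse inequality, take a
generic motion. It defines a pattern: $V_0$ consists of the vertices with twist
zero, and the parts are the other $r$ clusters. The discarded edges are exactly
the collapsed ones.

By Lemma~\ref{lem:lowerphi}, the pins of a bundle, translated by vectors defined
over $k$, are zeros of one non-zero twist. So each bundle has at most two edges.
Also, the bundles correspond to distinct edges in the null graph of the $r$
cluster twists, those of the second kind giving half-edges. Let $F$ be this set
of edges.

We claim that $F$ is sparse. Otherwise it contains a circuit $C$ of the count
matroid. Then $|C|=2\rk C$. Moreover $C$ is connected, because $\rk$ is additive
over components. Let $C$ have $n'$ vertices. Choose one edge of $G$ from each
bundle in $C$, and let $Y_C$ be the list of their twists $Y_e$.
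Lemma~\ref{lem:eliminate} gives
\begin{equation}\label{eq:circuit}
\td(Y_C)\ge2|C|+1.
\end{equation}

Suppose that $\rk C=n'$. Apply Proposition~\ref{prop:codim} to the $n'$ twists
of $C$. Their null graph contains $C$, so it is not sparse and has matroid rank
at least $|C|-1$. The codimension is therefore at least $|C|$. Hence
$\td(Y_C)\le6n'-|C|=2|C|$, contradicting \eqref{eq:circuit}.

Suppose that $\rk C=n'-1$. Then $C$ is balanced and has no half-edge, and we
switch its colors to zero. Add to each of its $n'$ twists the same twist $\Xi$,
generic over $k(X)$. The resulting twists are non-zero and lie in distinct
orbits. They have transcendence degree $\td(Y_C)+6$, and their null graph still
contains $C$. As before, $\td(Y_C)\le6n'-6-|C|=2|C|$, a contradiction. This
proves the claim.

Proposition~\ref{prop:codim} now gives $\td(X)\le6r-|F|$. By
Lemma~\ref{lem:eliminate},
\[
f\le6r-|F|-2m'=6r-\sum_B(2|B|+1)=6r-\sum_Bw(B)\le\phi.
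\]

\subsection{Large cells}
Fix a generic realization. The entries of the system \eqref{eq:pin} are Laurent
polynomials in $z$. So $f(0,z)=\phi$ outside the zero set of a non-zero Laurent
polynomial in three variables. Such a polynomial vanishes at $O(q^2)$ of the
$q^3$ characters of $\Lambda/q\Lambda$. Each term in Lemma~\ref{lem:bloch} is at
most $6|V|+6$, and the second statement follows.\hfill$\qed$

\section{Conclusions and further directions}\label{sec:conclusions}

\subsection{Ideal zeolites}
Regular tetrahedra are not generic. For a graph as in Theorem~\ref{thm:main}
with $h=0$, the theorem shows that any mechanisms beyond the three forced ones,
on any cell, are due to special geometry. A single, arbitrarily small periodic
perturbation of the pins removes them on all larger cells at once. Our results
do not predict how many there are before the perturbation.

\subsection{Arbitrary graphs on a single cell}
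At a generic wave vector, a non-zero twist has trivial stabilizer. At $z=1$ this
fails, and a motion may have infinite rigid chains and layers. In
Section~\ref{sec:upper}, $4$-edge-connectivity lets us put all of these into the
set $U$. For general graphs, including $4$-regular graphs with $2$-edge-cuts,
they affect the count. For example, each rigid chain in a direction $u$ imposes
the condition $u^{\mathsf T}Su=0$ on the strain, and these conditions can be
dependent. An exact formula in this generality remains open.

\subsection{Special positions}
Theorem~\ref{thm:groups} requires a free action. It would be useful to allow
tetrahedra and pins on rotation axes and mirror planes, as occurs in many
zeolite minerals. It would also be useful to settle the necklaces for groups
other than $\Lambda$.

\begin{thebibliography}{99}
\bibitem{AR78} L.~Asimow and B.~Roth. The rigidity of graphs.
\emph{Trans. Amer. Math. Soc.} 245 (1978), 279--289.

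\bibitem{BS10} C.~S.~Borcea and I.~Streinu. Periodic frameworks and flexibility.
\emph{Proc. R. Soc. A} 466 (2010), 2633--2649.

\bibitem{BS11} C.~S.~Borcea and I.~Streinu. Deformations of crystal frameworks.
Preprint, 2011.

\bibitem{BST15} C.~S.~Borcea, I.~Streinu and S.~Tanigawa. Periodic body-and-bar
frameworks. \emph{SIAM J. Discrete Math.} 29 (2015); arXiv:1110.4660.

\bibitem{GH03} S.~D.~Guest and J.~W.~Hutchinson. On the determinacy of
repetitive structures. \emph{J. Mech. Phys. Solids} 51 (2003), 383--391.

\bibitem{JJV26} B.~Jackson, T.~Jord\'an and S.~Vill\'anyi. Rank contributions of
vertices in rigidity matroids of clique covered graphs. arXiv:2607.26266, 2026.

\bibitem{KDRT11} V.~Kapko, C.~Dawson, I.~Rivin and M.~M.~J.~Treacy. Density of
mechanisms within the flexibility window of zeolites.
\emph{Phys. Rev. Lett.} 107 (2011), 164304.

\bibitem{KT18} C.~Kir\'aly and S.~Tanigawa. Rigidity of body-bar-hinge
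frameworks. In \emph{Handbook of Geometric Constraint Systems Principles},
CRC Press, 2018.

\bibitem{LSS89} L.~Lov\'asz, M.~Saks and A.~Schrijver. Orthogonal
representations and connectivity of graphs.
\emph{Linear Algebra Appl.} 114/115 (1989), 439--454.

\bibitem{MT13} J.~Malestein and L.~Theran. Generic combinatorial rigidity of
periodic frameworks. \emph{Adv. Math.} 233 (2013), 291--331.

\bibitem{MT14} J.~Malestein and L.~Theran. Ultrarigid periodic frameworks.
Preprint, 2014.

\bibitem{O11} J.~Oxley. \emph{Matroid Theory}, second edition.
Oxford University Press, 2011.

\bibitem{P14} S.~C.~Power. Polynomials for crystal frameworks and the rigid unit
mode spectrum. \emph{Phil. Trans. R. Soc. A} 372 (2014).

\bibitem{Raz17} O.~E.~Raz. Configurations of lines in space and combinatorial
rigidity. \emph{Discrete Comput. Geom.} 58 (2017).

\bibitem{R12} E.~Ross. The rigidity of periodic body-bar frameworks on the
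three-dimensional fixed torus. arXiv:1203.6611, 2012.

\bibitem{SWTT06} A.~Sartbaeva, S.~A.~Wells, M.~M.~J.~Treacy and M.~F.~Thorpe.
The flexibility window in zeolites. \emph{Nature Materials} 5 (2006), 962--965.

\bibitem{T15} S.~Tanigawa. Matroids of gain graphs in applied discrete geometry.
\emph{Trans. Amer. Math. Soc.} 367 (2015).

\bibitem{Z26} D.~Zheng. Preprint on stress degeneracy of $(2,2)$-sparse graphs
and three-dimensional body-pin rigidity, 2026. Cited from memory; details not
verified.
\end{thebibliography}

\end{document}
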